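\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\id}{inj.dim}
\DeclareMathOperator{\gd}{gl.dim}
\newcommand{\md}{\mbox{-{\rm mod}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}

\begin{document}
\title[Retractions and endomorphism algebras]{Retractions and endomorphism
algebras of maximal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16E10, 16D90}
\keywords{retractions, Nakayama algebras, self-injective algebras, double
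centralizers, singularity categories}

\begin{abstract}
Chen and Ye proved that finitely many left retractions turn a connected
Nakayama algebra into a self-injective one. They determined the number of
steps, and showed that the composite is unique when the global dimension is
infinite.

We give a short elementary proof of the whole theorem. The left retraction at a
simple module is realized as the endomorphism algebra of its annihilator, and
its properties are read off from one exact sequence. Uniqueness follows from an
explicit formula for the composite.
\end{abstract}

\maketitle

\section{Introduction}

Consider an artin algebra $A$ and a simple $A$-module $S$ without
self-extensions and of projective dimension at most one. Passing to a smaller
algebra by discarding $S$ is a method of Zacharia \cite{Zac} and of Burgess,
Fuller, Voss and Zimmermann-Huisgen \cite{BFVZ}. Building on \cite{GL}, Chen
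and Ye \cite{CY} expressed this passage by an algebra homomorphism, the left
retraction at $S$.

Their main theorem \cite[Theorem 3.8]{CY} says that a sequence of left
retractions leads from any connected Nakayama algebra to a self-injective one.
It gives the length of the sequence and compares it with an invariant $d(A)$
coming from \cite{Gus}. It also shows that the last algebra detects whether $A$
has finite global dimension, and that the composite is unique if it does not. A
description of the singularity category of $A$ follows. This consequence was
reproved by Shen \cite{Sh2} using resolution quivers, and was extended to
higher Nakayama algebras in \cite{McM, Xing}. For the full theorem we know of
no proof other than the original one.

In this note we give a simpler proof of the full theorem; see Theorem
\ref{thm:main}. We keep the induction of \cite{CY}, which removes one simple
module at a time, and replace the three arguments on which it rests. First,
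\cite{CY} studies a retraction through the theory of perpendicular categories
and Gabriel quotients. Here the retraction is the map
$A\rightarrow\End_A(J)^{\op}$, where $J$ is the annihilator of $S$, and it is
enough to apply $\Hom_A(-,X)$ to
$0\rightarrow J\rightarrow A\rightarrow A/J\rightarrow 0$; see Lemma
\ref{lem:end}. Second, uniqueness is deduced in \cite{CY} from an analogue of
the classification of ring epimorphisms in \cite{GP}. Here we write the
composite down: it is $A\rightarrow\End_{eAe}(eA)^{\op}$, where the idempotent
$e$ belongs to the simple modules of infinite projective dimension; see
Proposition \ref{prop:composite}. Third, for the bound on $d(A)$, \cite{CY}
computes the admissible sequence of each retraction and follows Gustafson's map
from one algebra to the next. Here a single count of syzygies over $A$
suffices; see Lemma \ref{lem:count}. The resulting proof uses only textbook
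facts on artin algebras \cite{ARS}.

The tools are classical. The functor $\Hom_A(J,-)$ is an instance of
localization at a Gabriel topology \cite[Chapter IX]{Ste}, and double
centralizers of projective modules were identified with rings of quotients in
\cite{CRT}; we verify directly the little that we need. The same description of
retractions gives quick proofs of the singular equivalence and the Gorenstein
criterion of \cite{CY}; see Subsection \ref{sub:further}, on which Theorem
\ref{thm:main} does not depend.

All algebras are artin algebras, and $A\md$ stands for the category of finitely
generated left $A$-modules. We write $n(A)$ for the number of isomorphism
classes of simple $A$-modules, and $s(A)$ for the number of those of infinite
projective dimension. Thus $\gd A<\infty$ if and only if $s(A)=0$. Connected
algebras are nonzero, and the zero module counts as uniserial.

\section{Left retractions as endomorphism algebras}

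In this section, $A$ is an arbitrary artin algebra. We describe a single left
retraction, and then a composite of them, as an endomorphism algebra.

\subsection{The annihilator of a localizable module}

We begin with the definitions in \cite[Subsections 2.1 and 2.2]{CY}. A simple
module $S$ is \emph{localizable} if $\pd_A S\leq 1$ and $\Ext^1_A(S,S)=0$. Let
$\add S$ be the class of finite direct sums of copies of $S$, and $S^\perp$ the
class of modules $Y$ with $\Hom_A(S,Y)=0=\Ext^1_A(S,Y)$. Let
$\eta\colon A\rightarrow A'$ be the universal morphism from the regular module
to $S^\perp$; this means that $A'\in S^\perp$ and that $\Hom_A(\eta,Y)$ is
bijective for all $Y\in S^\perp$. For $y\in A'$ there is then a unique
$\rho_y\in\End_A(A')$ sending $\eta(1)$ to $y$. With the product
$x\star y=\rho_y(x)$ on $A'$, the map $\eta$ is an algebra homomorphism, called
the \emph{left retraction} at $S$.

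Fix a localizable module $S$, and let $J$ be its annihilator. The algebra $A/J$
is simple, and its modules are those in $\add S$. In particular
$\pd_A A/J\leq 1$, so the left $A$-module $J$ is projective and the functor
$$L=\Hom_A(J,-)$$
is exact. For $X\in A\md$, apply $\Hom_A(-,X)$ to the sequence of bimodules
$0\rightarrow J\rightarrow A\rightarrow A/J\rightarrow 0$. This gives a natural
exact sequence of $A$-modules
\begin{equation}\label{equ:main}
0\longrightarrow \Hom_A(A/J,X)\longrightarrow X
\stackrel{\eta_X}{\longrightarrow} L(X)\longrightarrow
\Ext^1_A(A/J,X)\longrightarrow 0,
\end{equation}
where $\eta_X(x)(u)=ux$ for $u\in J$. The two end terms are killed by $J$, so
they lie in $\add S$. They both vanish exactly when $X\in S^\perp$.

For $X=S$, the map $\eta_S$ and the last term are zero, so $L(S)=0$. Hence
$L(A/J)=0$, and $L(A)=L(J)=\End_A(J)$. Put
$$B=\End_A(J)^{\op},$$
acting on $J$ from the right. Each $L(X)$ is a $B$-module by $(bg)(u)=g(ub)$,
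and $L(A)=B$ is the regular module. The map $\eta_A\colon A\rightarrow B$ sends
$a$ to right multiplication by $a$, and is an algebra homomorphism. We regard
$B$-modules as $A$-modules through $\eta_A$; on $L(X)$ this is the action used
in (\ref{equ:main}).

\begin{lem}\label{lem:end}
The map $\eta_{L(X)}$ is bijective for each $A$-module $X$, and
$\eta_A\colon A\rightarrow B$ is the left retraction at $S$.
\end{lem}

\begin{proof}
Since $L$ is exact and kills $\add S$, the map $L(\eta_X)$ is bijective. It
equals $\eta_{L(X)}$, because $vg(u)=g(vu)$ for $g\in L(X)$ and $u,v\in J$. In
particular, $B=L(A)$ lies in $S^\perp$. The kernel and the cokernel of $\eta_A$
lie in $\add S$, so $\Hom_A(\eta_A,Y)$ is bijective for $Y\in S^\perp$.
Finally, right multiplication by $y\in B$ is $A$-linear and sends $\eta_A(1)$
to $y$. So it is $\rho_y$, and $\star$ is the product of $B$.
\end{proof}

\subsection{Simple modules and projective dimensions}

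We now view $L$ as a functor $A\md\rightarrow B\md$. The following properties
are known from \cite{CY}, and the argument for (3) is the one in
\cite[Lemma 2.4]{CY}.

\begin{prop}\label{prop:step}
The functor $L$ has the following properties:
\begin{enumerate}
\item for each $B$-module $Y$, the map $\eta_Y\colon Y\rightarrow L(Y)$ is an
isomorphism of $B$-modules;
\item $L$ preserves uniserial modules, and $T\mapsto L(T)$ is a bijection, up
to isomorphism, from the simple $A$-modules $T\not\simeq S$ to the simple
$B$-modules;
\item $\pd_A X<\infty$ if and only if $\pd_B L(X)<\infty$.
\end{enumerate}
In particular, $n(B)=n(A)-1$ and $s(B)=s(A)$.
\end{prop}

\begin{proof}
For (1), let $u\in J$ and $b\in B$. We have $\eta_A(u)b=\eta_A(ub)$, since
$(vu)b=v(ub)$ for $v\in J$. This identity shows that $\eta_Y$ is $B$-linear. By
Lemma \ref{lem:end}, $\eta_Y$ is bijective for $Y=B$. Applying the exact
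functor $L$ to a free presentation, we see that it is bijective for every $Y$.

For (2), let $N$ be a $B$-submodule of $L(X)$ with generators $g_1,\dots,g_t$,
and put $X'=\sum\im g_i$. As $J$ is projective, each map $J\rightarrow X'$
lifts along $(g_1,\dots,g_t)\colon J^t\rightarrow X'$, and so has the form
$\sum b_ig_i$. Thus $N=L(X')$. Therefore $L$ preserves uniserial modules, and
sends a simple module to a simple module or to zero. For a simple module
$T\not\simeq S$, the sequence (\ref{equ:main}) shows that $T$ is the only
composition factor of the $A$-module $L(T)$ other than $S$. So these $L(T)$ are
nonzero and pairwise non-isomorphic. They filter $B=L(A)$, so there are no
other simple $B$-modules.

For (3), the ``only if'' part holds since $L$ is exact and $L(A)=B$. By
(\ref{equ:main}), $\pd_A X$ is finite if and only if $\pd_A L(X)$ is; in
particular $\pd_A B<\infty$. Hence $\pd_B L(X)<\infty$ implies
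$\pd_A L(X)<\infty$, and then $\pd_A X<\infty$.
\end{proof}

\subsection{Composites of left retractions}

Fix an idempotent $e$ of $A$ such that, for simple modules $T$,
\begin{equation}\label{equ:e}
eT\neq 0\quad\Longleftrightarrow\quad \pd T=\infty.
\end{equation}
To obtain one, write $1$ as a sum of orthogonal primitive idempotents $e_i$,
and add up those for which the top of $Ae_i$ has infinite projective dimension.
Right multiplication on $eA$ defines an algebra homomorphism
$$\mu\colon A\longrightarrow \End_{eAe}(eA)^{\op}.$$

\begin{prop}\label{prop:composite}
Let $\phi\colon A\rightarrow C$ be a composite of left retractions, and suppose
that all simple $C$-modules have infinite projective dimension. Then there is
an algebra isomorphism $\psi\colon C\rightarrow\End_{eAe}(eA)^{\op}$ with
$\psi\circ\phi=\mu$.
\end{prop}

\begin{proof}
Consider first one left retraction $\eta_A\colon A\rightarrow B$, say at $S$.
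Since $eS=0$, the sequence (\ref{equ:main}) gives bijections
$\eta_X\colon eX\rightarrow eL(X)$. Taking $X=A$, we see that $\eta_A$ maps
$eA$ bijectively onto $\eta_A(e)B$. Taking $X$ simple and using Proposition
\ref{prop:step}, we see that $\eta_A(e)$ satisfies (\ref{equ:e}) over $B$.

By induction, $e'=\phi(e)$ satisfies (\ref{equ:e}) over $C$, and $\phi$ maps
$eA$ bijectively onto $e'C$, hence also $eAe$ onto $e'Ce'$. This identifies
$\End_{eAe}(eA)$ with $\End_{e'Ce'}(e'C)$, and $\mu(a)$ with right
multiplication by $\phi(a)$. So right multiplication on $e'C$ defines a
homomorphism $\psi$ with $\psi\circ\phi=\mu$.

That $\psi$ is bijective is the usual argument of Morita theory. No simple
$C$-module is killed by $e'$, so $Ce'C=C$. Write $1=\sum p_iq_i$ with
$p_i\in Ce'$ and $q_i\in e'C$. Each $e'Ce'$-linear endomorphism $g$ of $e'C$
satisfies $g(x)=\sum g(xp_iq_i)=x\sum p_ig(q_i)$, and each $c\in C$ satisfies
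$c=\sum p_i(q_ic)$. Hence $g\mapsto\sum p_ig(q_i)$ is inverse to $\psi$.
\end{proof}

\subsection{Singular equivalences and Gorenstein algebras}\label{sub:further}

Two more results of \cite{CY} follow quickly from (\ref{equ:main}). The
\emph{singularity category} $\Dsg(A)$ is the Verdier quotient of the bounded
derived category of $A\md$ by the perfect complexes \cite{Buc}.

\begin{prop}[{\cite[Proposition 2.13]{CY}}]\label{prop:sing}
The functor $L$ induces a triangle equivalence $\Dsg(A)\simeq\Dsg(B)$.
\end{prop}

\begin{proof}
Both $L$ and the restriction functor $U\colon B\md\rightarrow A\md$ are exact.
They preserve perfect complexes, since $L(A)=B$ and $\pd_A B<\infty$. By
Proposition \ref{prop:step}(1), $LU$ is isomorphic to the identity. For a
bounded complex $X$ of $A$-modules, the kernel and the cokernel of
$\eta_X\colon X\rightarrow UL(X)$ are bounded complexes with terms in $\add S$.
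They are perfect, so $\eta_X$ is invertible in $\Dsg(A)$.
\end{proof}

An algebra is \emph{Gorenstein} if its injective modules have finite projective
dimension and its regular module has finite injective dimension. Over such an
algebra, finite projective dimension implies finite injective dimension. We
write $I(T)$ for the injective envelope of an $A$-module $T$.

\begin{prop}[{\cite[Theorem 2.8]{CY}}]
The algebra $A$ is Gorenstein exactly when $B$ is Gorenstein and
$\pd_B L(I(S))<\infty$.
\end{prop}

\begin{proof}
The functor $L$ is exact and $L(A)=B$ as a bimodule. So $L\simeq B\otimes_A-$,
and $\Ext^i_B(L(X),Y)\simeq\Ext^i_A(X,Y)$ for all $A$-modules $X$ and
$B$-modules $Y$. By Proposition \ref{prop:step}(1), this gives
$\id_B Y=\id_A Y$. For a simple module $T\not\simeq S$, we have
$I(T)\in S^\perp$, so $I(T)\simeq L(I(T))$ over $A$. These $L(I(T))$ are thus
$n(B)$ pairwise non-isomorphic indecomposable injective $B$-modules, hence all
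of them. By Proposition \ref{prop:step}(3), the injective $A$-modules have
finite projective dimension if and only if $L(I(S))$ and the injective
$B$-modules do.

It remains to compare $\id_A A$ with $\id_B B=\id_A L(A)$. By (\ref{equ:main}),
they are finite simultaneously provided that $\id_A S<\infty$. This proviso
holds if $A$ is Gorenstein. It also holds if $B$ is Gorenstein and
$\pd_B L(I(S))<\infty$: then $L(I(S))$ has finite injective dimension, and
(\ref{equ:main}) for $I(S)$ reads
$0\rightarrow S\rightarrow I(S)\rightarrow L(I(S))\rightarrow 0$.
\end{proof}

\section{Nakayama algebras}

In this section, we bound $d(A)$ by counting syzygies, and then prove the
theorem of Chen and Ye.

\subsection{Syzygies of simple modules}

An algebra is \emph{Nakayama} if its indecomposable modules are uniserial. Let
$A$ be a connected Nakayama algebra and $n=n(A)$. We use the standard numbering
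\cite[IV.2]{ARS} of the simple modules $S_j$ and their projective covers $P_j$
by integers read modulo $n$: each $\rad P_j$ is a quotient of $P_{j+1}$, and it
is nonzero for $1\leq j\leq n-1$. If also $\rad P_n\neq 0$, any shift of the
numbering has the same properties. By induction, $\rad^tP_j$ is a quotient of
$P_{j+t}$.

Let $c_j$ be the length of $P_j$, and define
$f\colon\mathbb{Z}\rightarrow\mathbb{Z}$ by $f(j)=j+c_j$. This map is
nondecreasing, since $c_j-1\leq c_{j+1}$. It satisfies $f(j+n)=f(j)+n$, and so
induces a map $\theta$ from $\mathbb{Z}/n\mathbb{Z}$ to itself. As in
\cite{CY}, let $d(A)$ be the least $d\geq 0$ with
$\im\theta^d=\im\theta^{d+1}$. The map $\theta$ and the syzygy formula below go
back to Gustafson \cite{Gus}; for monotone lifts such as $f$, compare
\cite[Appendix A]{Rin}.

\begin{lem}\label{lem:count}
We have $d(A)\leq n(A)-\max\{1,s(A)\}$.
\end{lem}

\begin{proof}
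For $a\leq b\leq f(a)$, let $M(a,b)$ be the quotient of $P_a$ of length $b-a$.
If $a<b$, its syzygy $\rad^{b-a}P_a$ is a quotient of $P_b$ of length $f(a)-b$,
so it is $M(b,f(a))$. Suppose that $S_j=M(j,j+1)$ has infinite projective
dimension. Then none of its syzygies vanishes, and the $2m$-th one is
$M(f^m(j),f^m(j+1))$. So $f^m(j)<f^m(j+1)$ for all $m\geq 0$.

If $1\leq j<k\leq n$ and both $S_j$ and $S_k$ have infinite projective
dimension, it follows that
$$f^m(j)<f^m(j+1)\leq f^m(k)<f^m(k+1)\leq f^m(j+n)=f^m(j)+n,$$
whence $\theta^m(j)\neq\theta^m(k)$. Thus each $\im\theta^m$ has at least
$\max\{1,s(A)\}$ elements. On the other hand, the first $d(A)$ inclusions in
the chain $\im\theta^0\supseteq\im\theta^1\supseteq\cdots$ are strict, so
$\im\theta^{d(A)}$ has at most $n-d(A)$ elements.
\end{proof}

When $s(A)>0$, the set $\im\theta^{d(A)}$ is known to have exactly $s(A)$
elements. In \cite[Corollary 2.3]{Sh1} this is deduced from the theorem of Chen
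and Ye; compare \cite[Corollary 3.6]{Mad}.

\subsection{The sequence of left retractions}

The localizable module in the next lemma is chosen essentially as in
\cite[Subsection 3.2]{CY}.

\begin{lem}\label{lem:exist}
A connected Nakayama algebra $A$ that is not self-injective has a left
retraction $A\rightarrow B$ with $B$ connected Nakayama.
\end{lem}

\begin{proof}
If all $c_j$ were equal, each $P_j$ would have maximal length among the
indecomposable modules, and would coincide with its indecomposable injective
envelope. So the $c_j$ are not all equal, and $n\geq 2$. If $\rad P_n\neq 0$,
shift the numbering so that $c_n>c_1$; the surjection
$P_1\rightarrow\rad P_n$ is then bijective by length. Thus $\rad P_n$ is zero
or isomorphic to $P_1$. In either case it is projective and has no nonzero map
to $S_n$, so $S_n$ is localizable.

Let $A\rightarrow B$ be the left retraction at $S_n$. By Proposition
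\ref{prop:step}, each $B$-module has the form $L(X)$, and hence is a direct sum
of uniserial modules. So $B$ is Nakayama, with simple modules
$L(S_1),\dots,L(S_{n-1})$. For $1\leq j\leq n-2$, the uniserial module
$L(P_j/\rad^2P_j)$ has composition factors $L(S_j)$ and $L(S_{j+1})$. So all
simple $B$-modules belong to one block.
\end{proof}

The following is \cite[Theorem 3.8]{CY}, together with a formula for the
composite. The homomorphism $\mu$ was defined before Proposition
\ref{prop:composite}.

\begin{thm}\label{thm:main}
Every connected Nakayama algebra $A$ admits a sequence of left retractions
\begin{equation}\label{equ:seq}
A=A_0\longrightarrow A_1\longrightarrow\cdots\longrightarrow A_r
\end{equation}
in which all $A_i$ are connected Nakayama and $A_r$ is self-injective. Any such
sequence satisfies $d(A)\leq r\leq n(A)-1$ and has the following properties:
\begin{enumerate}
\item $\gd A$ is finite exactly when $A_r$ is a simple algebra, and then
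$r=n(A)-1$;
\item if $\gd A$ is infinite, then $r=n(A)-s(A)$ is the number of simple
$A$-modules of finite projective dimension, and there is an isomorphism
$A_r\simeq\End_{eAe}(eA)^{\op}$ under which the composite $A\rightarrow A_r$
becomes $\mu$. In particular, up to an isomorphism of its target, the composite
does not depend on the sequence.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:exist} as long as possible. Each step removes a simple
module, so we reach a self-injective algebra.

For any sequence (\ref{equ:seq}), Proposition \ref{prop:step} gives
$n(A_r)=n(A)-r$ and $s(A_r)=s(A)$. A simple module of finite projective
dimension over the self-injective algebra $A_r$ is projective and injective.
As $A_r$ is connected, such a module exists only if $A_r$ is simple. So there
are two cases. If $A_r$ is simple, then $s(A)=0$ and $n(A_r)=1$. If not, all
simple $A_r$-modules have infinite projective dimension, so $s(A)=n(A_r)>0$ and
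Proposition \ref{prop:composite} applies. This proves (1) and (2). In both
cases $r=n(A)-\max\{1,s(A)\}$, and the bounds on $r$ follow from Lemma
\ref{lem:count}.
\end{proof}

We finish with the consequence for singularity categories.

\begin{cor}[{\cite[Corollary 3.11]{CY}}]
The sequence {\rm (\ref{equ:seq})} induces a triangle equivalence from
$\Dsg(A)$ to the stable module category of $A_r$.
\end{cor}

\begin{proof}
Proposition \ref{prop:sing} gives $\Dsg(A)\simeq\Dsg(A_r)$. For a
self-injective algebra, the canonical functor from the stable module category
to the singularity category is a triangle equivalence; see
\cite[Theorem 4.4.1]{Buc} and \cite[Theorem 2.1]{Ric}.
\end{proof}

\end{document}
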